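\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\leg}[2]{({#1}\!\mid\!{#2})}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Littlewood Polynomials with Large Merit Factor]{Littlewood Polynomials with Merit Factor $\exp((\log n)^{1-o(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
For polynomials $f$ with $n$ coefficients in $\{1,-1\}$, it was shown in 2026 that $\|f\|_4/\|f\|_2$ can tend to $1$, so that the merit factor is unbounded. That proof gives no rate. We show that, for every $\eta>0$ and all large $n$, some such polynomial has modulus at most $(1+\exp(-(\log n)^{1-\eta}))\sqrt n$ on the unit circle. It follows that the largest merit factor at length $n$ is $\exp((\log n)^{1+o(1)})$.

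\section{Introduction}
A \emph{Littlewood polynomial} of length $n$ is a polynomial $f$ of degree $n-1$ whose coefficients lie in $\{1,-1\}$. Write $\|f\|_\alpha$ for its $L^\alpha$ norm on the unit circle, so that $\|f\|_2^2=n$. Its \emph{merit factor} is $n^2/(\|f\|_4^4-n^2)$. The denominator is the sum of the squares of the aperiodic autocorrelations at nonzero shifts. Let $F_n$ be the largest merit factor at length $n$.

Littlewood \cite{Littlewood} expected $F_n$ to be unbounded, whereas Golay \cite{Golay} predicted a limit near $12.32$. Polynomials built from the Legendre symbol were shown to reach the asymptotic value $6$ by H{\o}holdt and Jensen \cite{HJ}, and $6.34\ldots$ by Jedwab, Katz, and Schmidt \cite{JKS}. Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba \cite{BBMST} found Littlewood polynomials whose modulus is everywhere within a constant factor of $\sqrt n$. In 2026, preprints of OpenAI showed that $\|f\|_\infty/\sqrt n$ can tend to $1$ \cite{OpenAI}, and even that $|f|/\sqrt n$ can tend to $1$ uniformly \cite{OpenAI2}, as Kahane \cite{Kahane} had shown for complex unimodular coefficients. In particular $F_n\to\infty$.

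What remains of the merit factor problem is the rate of growth. The argument of \cite{OpenAI} gives none. We prove the following.

\begin{theorem}\label{main}
Let $\eta>0$. For every sufficiently large $n$ there is a Littlewood polynomial $f$ of length $n$ with
\[
\|f\|_\infty\le\big(1+\exp(-(\log n)^{1-\eta})\big)\sqrt n .
\]
\end{theorem}

Since $\|f\|_4^4\le n\|f\|_\infty^2$, this gives $F_n\ge\frac13\exp((\log n)^{1-\eta})$. The autocorrelation at shift $n-1$ is $\pm1$, so $F_n\le n^2/2$. The exponent of $\log n$ is therefore determined.

\begin{corollary}
As $n\to\infty$, we have $\log\log F_n\sim\log\log n$.
\end{corollary}

We do not decide whether $F_n$ grows like a power of $n$, and we give no pointwise lower bound for $|f|$.

The proof has two inductions. The first concerns functions of one real variable and one variable in a finite abelian group. Section~\ref{sec:base} constructs such functions with error $2^{-k}$ on a group of order $\exp(k^{O(1)})$. Sections~\ref{sec:confine} and~\ref{sec:compose} lower this to $\exp(k^{1+o(1)})$. We round an approximate solution towards $\pm1$ so that the spectrum of the rounding error lies in a small set. On that set we keep the error, and add a second solution at right angles to it to bring the modulus up to $1$.

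The second induction, in Section~\ref{sec:ring}, removes the finite group. We arrange several solutions in a cycle, the group variable of each being a residue of the time variables of the next two. The result is used to start the first construction again, with greater accuracy.

Several ingredients come from elsewhere. Smoothed quadratic phases are used as in \cite{BB,OpenAI}. Driving a function towards $\pm1$ by adding cosines in new variables is taken from \cite{OpenAI}, and we quote two results of that paper, at one fixed accuracy, to start the second induction. Our small sets adapt the arithmetic Kakeya sets of Green and Ruzsa \cite{GR}. Pairing positions with lines of characters goes back to McFarland \cite{McFarland}. Lemma~\ref{poly} uses a standard device from the approximation of Boolean functions \cite{KLS,BCWZ}.

\section{Systems of Chirps}\label{sec:systems}
Write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. On a finite abelian group $W$ put $\wh g(\chi)=\sum_wg(w)\overline{\chi(w)}$, and write the dual group $\wh W$ additively. For $\cS\subseteq\wh W$, the \emph{projection} of $g$ on $\cS$ is the function with transform $1_{\cS}\wh g$. Throughout, $k$ is large and $\ep=2^{-k}$. Union bounds over $y\in\T$ for trigonometric polynomials are taken over a fine grid, using Bernstein's inequality for the derivative.

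A \emph{plane} is a group $\F_p^2$ with $p\equiv1\pmod 4$ prime, and all lines pass through the origin. Gauss sums give two kinds of functions with values $0,\pm1$ and real transforms.
\begin{itemize}
\item For a line $\theta$ in the dual plane, $L_\theta$ is the Legendre symbol of a linear form spanning $\theta$. Then $\wh L_\theta$ is $\pm p^{3/2}$ on $\theta\setminus\{0\}$ and $0$ elsewhere.
\item For a line $\ell$ in the plane, $N_\ell$ is the Legendre symbol along $\ell$, extended by zero. Then $\wh N_\ell$ is $0$ on $\ell^\perp$ and $\pm\sqrt p$ elsewhere.
\end{itemize}
In the dual of a product of planes, a \emph{direction} $\theta$ is a product of punctured lines, and $L_\theta$ is the corresponding product. An \emph{orbit} is a product of sets each of which is a punctured line or $\{0\}$.

Each new group factor uses a new prime, congruent to $1$ modulo $4$, so all our groups are products of two cyclic groups. We use two standard facts (see \cite[Chapters 10 and 18]{IK}). For a suitable absolute constant $C$, the interval $[x,(1+\ep)x]$ contains more than $\sqrt x$ such primes if $x\ge\ep^{-C}$, and $[x,q^3x]$ contains more than $\sqrt x$ primes congruent to $1$ modulo $q$ if $q$ is large and $x\ge q^C$. The whole proof uses $u^{O(1)}$ primes, each exceeding $2^u$, for a large parameter $u$. So they can be kept distinct.

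For $0<\varrho<1/4$, let $g_\varrho:\R\to[0,1]$ be smooth, supported in $[\varrho/2,1-\varrho/2]$, equal to $1$ on $[\varrho,1-\varrho]$, and with $j$th derivative $O_j(\varrho^{-j})$. For $|T|\ge1$,
\begin{equation}\label{fresnel}
|T|^{1/2}\int g_\varrho(s)\,e\big(T(s-v)^2/2\big)\,ds=e(\pm1/8)\,g_\varrho(v)+O\Big(\frac{\varrho^{-4}}{|T|(1+v^2)}\Big).
\end{equation}
Indeed, the left side is $e(\pm1/8)\int\wh g_\varrho(\zeta)e(\zeta v-\zeta^2/2T)\,d\zeta$; subtract the main term and integrate by parts twice.

By \eqref{fresnel}, if a periodic function is evaluated along a slowly varying quadratic phase, then its $m$th harmonic has a transform proportional to $|m|^{-1/2}$, at $m$ times the instantaneous frequency. We now set up an exact model of this. It is turned into functions in Section~\ref{sec:ring}.

Let $\cX$ be a set of characters of a finite abelian group $W_0$, closed under multiplication by integers coprime to $|W_0|$. In the end $\cX=\{0\}$; general $\cX$ lets us run one construction inside another. A \emph{port} is a pair $x=(\sigma,\chi_0)\in\T\times\cX$, and a \emph{site} is a pair $(x,\chi)$ with $\chi\in\wh W$. We always ignore finitely many values of $\sigma$.

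A \emph{track} on $W$ consists of the following data.
\begin{itemize}
\item An integer \emph{rate} $q\ge1$ and an interval $I\subseteq[-q,q]$ of length at most $1$.
\item An element $\chi_0\in\cX$, a \emph{weight} $\kappa>0$, and a \emph{label}, which is an arbitrary symbol, by default $0$.
\item A coset $H$ of a subgroup of $W$, and a \emph{waveform} $F:\T\times W\to[-1,1]$ vanishing off $\T\times H$. Each $F(\cdot,w)$ is a trigonometric polynomial with mean zero, of degree less than every prime factor of $|W_0|$.
\end{itemize}
The track \emph{lies over} the ports $(\omega\bmod1,\chi_0)$ with $\omega\in I$. For each such $\omega$, each $m\ne0$, and each $\chi\in\wh W$, it makes the \emph{contribution}
\[
\kappa|m|^{-1/2}\wh F(m,\chi)\quad\text{at the site }(m\omega\bmod 1,\;m\chi_0,\;\chi).
\]
The \emph{color} of this contribution is $(mq,m\omega,\text{label})$, and its \emph{frequency} is $m\omega$. Zero contributions are disregarded. Contributions at opposite sites are conjugate.

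A \emph{system} is a finite set of tracks. It is \emph{admissible} if each site receives no contribution, or one of modulus at most $1$, or two contributions $c,c'$ of the same color with $c/c'$ purely imaginary and $|c|^2+|c'|^2=1$. It is \emph{$\gamma$-normalized} if $\kappa^2q\in\gamma2^{\Z}$ for every track. Its \emph{breakpoints} are the endpoints of its intervals modulo $1$. Intervals may be subdivided freely. At a port $x$ define
\[
\text{mass}=\sum\kappa^2|H|,\qquad \text{slack}=\sum\kappa^2\sum_{w\in H}\int_\T\sqrt{1-|F(y,w)|}\,dy,
\]
summing over the tracks lying over $x$. A site is \emph{full} if its contributions satisfy $\sum|c|^2=1$. The \emph{deficit} at $x$ is the mean of $1-\sum|c|^2$ over the sites $(x,\chi)$.

A \emph{load} assigns to each port $x=(\sigma,\chi_0)$ a number $j(x)$ with $|j(x)|\le1$ and a color $(q,\omega,\text{label})$, where $q\ne0$ is an integer, $\omega\equiv\sigma\pmod 1$, and $|\omega|\le|q|$. We require that $j$, $q$, $\omega-\sigma$, and the label be step functions of $\sigma$, and that negating $x$ conjugate $j$, negate $q$ and $\omega$, and preserve the label.

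A \emph{solver} of \emph{accuracy} $\delta$ and \emph{degree exponent} $d$ is a group $W=W_1\times W_2$, with $W_1$ a product of planes, together with disjoint unions of directions in $\wh W_1$, called \emph{pieces}, that has the following property. Take any $\cX$ for which the prime factors of $|W_0|$ exceed $2^d$, any $\gamma>0$, any load, and any piece $\Pi$. Let the load contribute $j(x)$, with its color, at each site $(x,\chi)$ with $\chi\in\Pi\times\wh W_2$. Then there is a $\gamma$-normalized system on $W$, of degree at most $2^d$, which together with the load is admissible and has slack and deficit at most $\delta$ at every port.

The \emph{leak} of the solver is the proportion of $\wh W_1$ outside the pieces, plus $\sum1/p$ over the planes of $W_1$. The solver has \emph{cost} $C$ if $d\le C$, $|W|\le2^C$, the mass at each port is at most $C$, all weights lie in $[2^{-C},2^C]$, and the rates and the number of breakpoints exceed those of the load by a factor of at most $2^C$. We use the word cost in the same way for other constructions that extend given data.

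\begin{lemma}\label{fill}
An admissible system on $W$, with or without a load, can be enlarged by tracks of degree $1$ to an admissible system in which every site is full. The added mass at a port of deficit $\Delta$ is $O((\Delta+\ep)\log2|W|)$, and the new weights are at least $\ep/|W|$. Normalization is preserved. The colors at empty sites may be prescribed, and the filling may be restricted to a symmetric set of sites.
\end{lemma}
\begin{proof}
Give each empty site a color, consistently with negation; by default the rate is $\pm1$. Fix a port and a color of positive rate. At each site of that color which is not full, with contribution $c$, put $\wh G(\chi)=\pm i(c/|c|)\sqrt{1-|c|^2}$, reading $0/|0|$ as $1$. Put $\wh G=0$ elsewhere. By Hoeffding's inequality some choice of signs gives $\|G\|_\infty^2=O(|W|^{-2}\log(2|W|)\sum|\wh G|^2)$. Add the track of this color with waveform $2\kappa^{-1}\operatorname{Re}(e(y)G(w))$, where $\kappa$ is the least normalized weight exceeding $2\|G\|_\infty$ and $\ep/|W|$. Its harmonic $-1$ fills the opposite sites. There are at most $|W|$ colors at a port, so the mass is as stated.
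\end{proof}

\section{A Solver of Polynomial Cost}\label{sec:base}

\begin{proposition}\label{base}
Let $K\ge k$, and let $E:\T\to[0,k]$ be a step function with at most $k$ steps and $\int E\le10$. There are a group $V=\prod_{j=1}^n(\F_{r_j}\times\F_{p_j}^2)$ with $n=O(k)$ and $p_j\ge2^K$, a set $S$ of directions of density at least $\exp(-O(\ep+\int E))$, and a number $A$, with the following property.

Suppose that for each $\theta\in S$ we are given a $\gamma A^2$-normalized system on the trivial group, with degree and mass at most $k$, slack at most $E(\sigma)$, and weights at least $\ep$. Let $\cS\subseteq\wh V$ consist of the characters whose plane components lie in a direction of $S$. Then there is a $\gamma$-normalized system on $V$, of cost $O(k^4K)$ and with slack at most $\ep$ at every port, such that:
\begin{enumerate}
\item At the characters belonging to $\theta\in S$, the contributions are those of the system for $\theta$, each multiplied by $\pm1$ or, for a proportion at most $\ep$ of the characters, by $0$. The projection of each waveform on $\cS$ is bounded by $1$.
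\item Each site outside $\cS$ receives at most one contribution, of modulus at most $1$. These sites add at most $\ep$ to the mean deficit, and to the deficit at every port if $E$ is constant.
\end{enumerate}
\end{proposition}

Here and below, the prime factors of $|W_0|$ are assumed to exceed the degree of the system produced.

\begin{proof}
There are $n$ rounds, where $n$ is a large constant times $k$. Write $V_j=\F_{r_j}\times\F_{p_j}^2$. All primes are congruent to $1$ modulo $4\cdot3^n$. Choose $p_j$ between $2^K3^n$ and $2^K3^{O(n)}$, and put $X=(p_1\cdots p_n)^{100}$. In round $j$ we use the following parameters, usually without the subscript $j$:
\[
h=X^{-40j},\quad B=X^{20}/h,\quad M=X^3B,\quad \Lambda=X^4B,\quad \alpha=4\Lambda(B/h)^j/|V_j| .
\]
Choose $r_j$ so that $X^{-3/2}\le\alpha\le X^{-1}$. Then $\log|V|=O(k^4K)$.

In round $j$, divide $\T$ into $\Lambda+M$ equal arcs. Increasing $\int E$ by at most $2\ep$, we may assume that $E\ge\ep$ and that $E$ is constant on the arcs of every round. Put $E_j=(1-c)^{j-1}E$, where $0<c\ll c'\ll1$ are absolute constants. Reserve $\lceil c'p_j\int E_j\rceil$ lines in the dual of the $j$th plane, and let $S$ consist of the directions using no reserved line. Its density is as stated.

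From each pair $\pm\zeta$ of nonzero points on the reserved lines, keep one point $\zeta$. Divide $\wh\F_{r_j}\times\{\zeta\}$ into \emph{slots}, which are runs of $MB^{j-1}$ consecutive characters. Share the slots among the arcs in proportion to $E$. Each arc receives more than $X$ slots, and rounding wastes a proportion $O(1/X)$ of the characters.

\step{The rounds.} We first let each track carry a real trigonometric polynomial $v_j(y,y_1,\dots,y_j)$ with $|v_j|\le\tau_j=1+j/X$, starting from its waveform $v_0$. A \emph{team} in round $j$ consists of the tracks over one port whose directions have given components $\theta_{j+1},\dots,\theta_n$. Put $w=\kappa^2/(p_1\cdots p_j)$ for each track. We maintain, for each team at the start of round $j$,
\begin{equation}\label{team}
\Phi=\sum w\int\sqrt{\tau_{j-1}-|v_{j-1}|}\le E_j(\sigma).
\end{equation}
This holds for $j=1$.

Divide $\T^j$ into cubical cells of side $h$. On a cell, $v_{j-1}$ varies by $O(X^{-15})$. For $1\le\nu\le X^2$ put
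\[
\psi_\nu(y)=\Big(\frac h{\nu B}\Big)^{1/2}\sum_{a\in\Z}g_\varrho\Big(\frac a{\nu B}\Big)e\Big(ay-\frac{a^2h}{2\nu B}\Big),\qquad\varrho=\frac1{\nu X}.
\]
Poisson summation and \eqref{fresnel} give, for $|y|\le1/2$,
\begin{equation}\label{psi}
|\psi_\nu(y)|=g_\varrho(y/h)+O\big(X^{-10}(1+(y/h)^2)^{-1}\big).
\end{equation}
Consider a cell with corner $(b_0,\dots,b_{j-1})$ on which $t=\min(\tau_{j-1}-|v_{j-1}|)$ is at least $X^{-1/5}$. Put $\nu=\lfloor wt^2/4\alpha\rfloor$, which lies in $[X^{1/2},X^2]$. The \emph{atom} of the cell is
\[
\sqrt{\nu\alpha/w}\;\operatorname{Re}\Big[e\big(y_j+(\Lambda+m_0)y\big)\,\psi_\nu(y-b_0)\prod_{0<i<j}\psi_1(y_i-b_i)\Big].
\]
Its amplitude is between $t/3$ and $t/2$. Its harmonics $(m,a_1,\dots,a_{j-1},1)$ have $0\le m-\Lambda-m_0<\nu B$ and $0\le a_i<B$. Their coefficients $\wh v$ satisfy
\begin{equation}\label{coef}
w|\wh v|^2\le\Lambda/|V_j|,
\end{equation}
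with equality where the windows $g_\varrho$ equal $1$. An atom is placed in a slot by choosing $m_0$, a multiple of $B$, so that the intervals $[m_0,m_0+\nu B)$ of the atoms in that slot are consecutive in $[0,M)$.

Each team uses all the slots of its arc. Place the atoms of the team in order, moving to the next slot when an atom does not fit. If the atoms run out first, continue with new tracks of waveform $0$, rate $1$, and normalized weight in $[\ep,2\ep]$, giving each a direction in $S$ that belongs to the team. Obtain $v_j$ by adding the atoms that were placed. By \eqref{psi}, $|v_j|\le\tau_j$.

By \eqref{coef}, the sum of $w\|\text{atom}\|_2^2$ over the placed atoms is within a constant factor of $c'E_j$. We have $\sqrt{1+s}\le1+s/2-s^2/12$ for $|s|\le1$. Averaging over $y_j$, we see that placing an atom lowers its cell's share of $\Phi$ by a fixed proportion, and so by at least a constant times $w\|\text{atom}\|_2^2$. If the slots ran out first, $\Phi$ therefore falls by at least a constant times $c'E_j$. Otherwise it falls by a fixed proportion, and the new tracks add $O(c'E_j)$ to $\Phi$ and to $\sum w$. All other effects, including cells with $t<X^{-1/5}$, are $O(X^{-1/20})$. In both cases the new value is at most $E_{j+1}$. A team in round $j+1$ is a union of at most $p_{j+1}$ teams of round $j$, with each $w$ divided by $p_{j+1}$. So \eqref{team} persists, and $E_{n+1}\le\ep/2$ by the choice of $n$.

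\step{Substitution.} Fix a track, with direction $(\theta_1,\dots,\theta_n)$. Use coordinates $(x_i,z_i,z_i')$ on $V_i$ in which $L_{\theta_i}=\leg{z_i}{p_i}$, and put $I_i=\leg{x_i}{r_i}\leg{z_i}{p_i}$. Call a point of $V_i$ \emph{generic} if its three coordinates are nonzero. For $l<i$, let $e(\rho_{l,i})$ be a product of multiplicative characters of $x_l$, $z_l$, and $z'_l$, each of order $3^i$. In $v_0$ and in each atom, replace $y$ by $y+\sum_lx_l/r_l$ and substitute
\[
y_i=\phi_i+\xi_i+\frac{1-I_i}4+\sum_{l>i}\frac{M_lB_l^{\,i-1}x_l}{r_l}+\sum_{l<i}\rho_{l,i}.
\]
Then multiply by $I_1\cdots I_n$. Here $\phi_i$ is a constant. The additive character $e(\xi_i)$ of $V_i$ is determined by the cell of round $i$ that contains the projection of the atom's cell. It is the first character of that cell's slot times $e(-\Lambda_ix_i/r_i)$, or trivial if that cell has no slot.

A harmonic $(m,a_1,\dots,a_{j-1},1)$ of an atom of round $j$ now factors over the groups $V_l$. For $l>j$ the factor is $I_l$ times an additive character of $x_l$. For $l=j$ the sign $I_j$ cancels, and the factor is the character in position $m-\Lambda+\sum_ia_iMB^{i-1}$ of the atom's slot. For $l<j$ it is an additive character times multiplicative characters of the three coordinates, which are nontrivial because their orders are divisible by $3^j$. These formulas define the harmonic at nongeneric points too. Let $F$ be the sum of all the terms.

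At a generic point, the phases determine a nested sequence of cells, one in each round. Bound each $|\psi|$ by the indicator function of its interval plus the error in \eqref{psi}, and sum over the cells of a round, last coordinate first. This is legitimate because $\xi_i$ depends only on the coordinates before the $i$th. The total is $1+O(nX^{-10})$, of which the cell in the nested sequence accounts for $1$. Hence $F=\pm v_n+O(X^{-9})$, with $v_n$ evaluated at the phases of that sequence. These phases are uniformly distributed if $y,\phi_1,\dots,\phi_n$ are. So we can choose the $\phi_i$ for each track so that the bound for $\Phi$ passes to $F$ at generic points.

At any other point, let $i$ be the first nongeneric index. The rounds after $i$ vanish there. What remains is round $i$ alone if $I_i=0$, and otherwise is $0$ or $\pm v_i+O(X^{-9})$. Thus $|F|\le\tau_{n+1}$ everywhere. Nongeneric points have density $O(\sum1/p_i)$.

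Take the waveform $F/\tau_{n+1}$ and the weight $\kappa/A$, where $A=\tau_{n+1}^{-1}\prod_ir_i^{1/2}p_i^{3/2}$. The slack is at most $\ep$. Only the terms from $v_0$ contribute on $\cS$, which gives (1).

\step{The remaining sites.} For $\chi\notin\cS$, let $j$ be the last index at which the plane component of $\chi$ is zero or lies on a reserved line. Only round $j$ can contribute at $\chi$. Up to negation, the component in $\wh V_j$ determines a slot, hence an arc, and a harmonic. The later components determine $\theta_{j+1},\dots,\theta_n$. Multiplication by $m$ is injective on the arc and on $\cX$, so the site determines the team and the atom. By Gauss sums and \eqref{coef}, the contribution is zero or has squared modulus $w|\wh v|^2|V_j|/m\le\Lambda/m\le1$.

The Gauss sums vanish for a proportion $O(\sum 1/p_i)$ of the characters. A position in a slot carries a harmonic with equality in \eqref{coef} unless $m$ or some $a_i$ is within $B/X$ of a multiple of $B$, or $m\ge\Lambda+M-X^2B$. These exceptions form a fixed set of density $O(n/X)$. Finally, each $\sigma$ has preimages under multiplication by $m$ in exactly $m$ of the $\Lambda+M$ arcs, and each arc covers a proportion $m/(\Lambda+M)$ of $\T$. This proves (2).
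\end{proof}

\begin{corollary}\label{basesolver}
For $K\ge k$ there is a solver with accuracy $2^{-k}$, leak at most $2^{-K}$, $O(K)$ pieces, and cost $O(k^4K)$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{base} with $2k$, $2K$, and $E=9$, and let $W_1$ be the product of the planes. The density of $S$ is bounded below, so $O(K)$ random automorphic images of $S$ cover all but a proportion $2^{-2K}$ of the directions. Choose disjoint pieces inside these images, with the same union. Given a piece $\Pi$, we may assume $\Pi\subseteq S$.

For $\theta\in\Pi$, at each port where the load has positive rate, take a track with the color of the load, a weight in $[2,3]$, and a waveform of degree $1$ that contributes $i(j/|j|)\sqrt{1-|j|^2}$. For $\theta\in S\setminus\Pi$ do the same with $j=0$. Proposition~\ref{base} now gives the required system.
\end{proof}

\section{Confining the Rounding Error}\label{sec:confine}
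The next result removes almost all slack from a system, at nearly linear cost. The rounding error is not made flat. It is only confined to a small set, with one term at each site.

\begin{proposition}\label{confine}
There is an absolute constant $c_0>0$ with the following property. Let $\ep\le\delta$ and $k,d\le K\le\delta^{-c_0}$. Let $E,E':\T\to[0,2^d]$ be step functions with at most $2^d$ steps, $\int E\le\delta$, and $\int E'\le\delta^{-c_0}$. Then there are a product of planes $V_1$ and a union of orbits $Z\subseteq\wh V_1$ of density at most $\delta^{c_0}$. For each integer $b_0\ge 1$ not exceeding the number of directions, there are also a product of planes $V_2$ and a number $A$. The group $V=V_1\times V_2$ has prime factors exceeding $2^K$ and $\log|V|\le K(\log K)^{O(1)}$, and the following holds.

Take at most $\delta^{-c_0}$ systems on a group $W$ with $|W|\le2^K$, each with degree at most $2^d$, weights at least $2^{-K}$, slack at most $E$, and mass at most $E'$. Assign to each a \emph{block}, meaning a set of $b_0$ directions outside $Z$. After subdivision, each track can be replaced by a track on $W\times V$, with coset $H\times V$, weight $\kappa/A$, a new waveform of degree $2^{O(d+k\log k)}$, and its other data unchanged, so that:
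\begin{enumerate}
\item Its slack is at most $\ep$ times its mass. Its mass is at most twice the old mass times the density of its block.
\item Outside $Z\times\wh V_2$ it contributes only on its block. There each contribution is the old one multiplied by $\pm1$ or, for a proportion at most $\ep$ of the characters, by $0$. The projection of the waveform on the block is bounded by $1$.
\item Each orbit in $Z\times\wh V_2$ is assigned to one of the systems. Given a port and a character $\chi$ in this orbit, there is at most one contribution at each character $(\chi_W,\chi)$. It comes from that system and equals $j\,\overline{\chi_W(w)}$, where $|j|\le1$, $w\in W$, and $j$, $w$, and the color do not depend on $\chi_W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a>0$ be a small absolute constant. Put $\delta_1=\delta$, $\eta_1=2$, $\mu_1=\delta^{1/2}$, and
\[
\lambda_j=1/\lceil\delta_j^{-a}\rceil,\qquad \eta_{j+1}=\delta_{j+1}=\eta_j\lambda_j^{1/3},\qquad\mu_{j+1}=\eta_{j+1}^{3/2}.
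\]
We perform $R=O(\log k)$ steps, stopping when $\eta_{R+1}\le\ep/2$. We take $c_0$ much smaller than $a^2$, so that the powers of $K$ and $\delta^{-c_0}$ that occur are below $\lambda_j^{-1/2}$. The exponents written $O(1)$ below do not depend on $a$.

Step $j$ introduces a plane $\F_{P_j}^2$, with variable $z_j=(z_j',z_j'')$, and a product of planes $U_j$, with variable $s_j$. We say that the character $u(1,\theta)$ of $\F_{P_j}^2$, with $u\ne0$, has \emph{slope} $\theta$. Step $j$ also marks a set of slopes. The group $V_1$ is the product of the planes $\F_{P_j}^2$, and $Z$ is the set of characters having a marked slope in some plane. All these objects will depend only on the numerical parameters and on $E$ and $E'$. All their primes exceed $2^K$ and a large fixed power of $1/\ep$.

Call the characters $\mathbf a=(u_j(1,\theta_j))_j$ in a block \emph{addresses}. Choose a prime $P_0$ exceeding their number by a factor of at most $1+\ep^2$, and give the addresses distinct lines $\ell(\mathbf a)$ in $\F_{P_0}^2$. Put $V_2=\F_{P_0}^2\times\prod_j U_j$.

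A \emph{source} is a track together with a point $w\in H$. For each source we construct real functions $v_j(y;\mathbf a,z_1,\dots,z_j,s_1,\dots,s_j)$, bounded by $\tau_j=1+j\ep^{10}$, starting with $v_0=F(y,w)$. The new waveform at $w$ will be
\begin{equation}\label{newwave}
\frac1{\tau_R}\sum_{\mathbf a}N_{\ell(\mathbf a)}(x)\;v_R\Big(y+\sum_j\frac{u_j(z_j'+\theta_jz_j'')}{P_j};\,\mathbf a,z,s\Big),\qquad x\in\F_{P_0}^2 .
\end{equation}
We put $A=\tau_R^{-1}\sqrt{P_0}\prod_jP_j^2A_j$, where $A_j$ comes from Lemma~\ref{signs} below.

In step $j$, a \emph{unit} is a value of $(\mathbf a,z_1,\dots,z_{j-1},s)$, where $s=(s_1,\dots,s_{j-1})$. We maintain, for every unit,
\begin{equation}\label{unit}
\int\sqrt{\tau_{j-1}-|v_{j-1}|}\,dy\le\varphi_j(s),
\end{equation}
where $\ep^4\le\varphi_j\le2$ and the mean $\bar\varphi_j$ of $\varphi_j$ is at most $\eta_j$. We let $\varphi_1$ be $\ep^4$ plus the left side. The sum of $\kappa^2\bar\varphi_j$ over the sources of one system at a port is then at most $E_j(\sigma)$, where $E_1=E+\ep^4E'$ and $E_j=\eta_jE'$ for $j\ge2$. We now describe step $j$, and drop the subscript from $\lambda$, $\mu$, $P$, $u$, and $\theta$.

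\step{Rounding.} Let $M_0\ge4^d$ bound the degree so far, and put
\[
N=\lceil M_0\ep^{-11}\rceil,\qquad M'=\lambda^{-3},\qquad\Lambda=NM',\qquad M=2\Lambda M'.
\]
Divide $\T$ into $N$ equal cells. Take a window with values in $[0,1]$, supported in a cell and equal to $1$ on all but a proportion $O(\lambda)$ of it, by convolving an indicator function with $\lceil\lambda^{-1/2}\rceil$ box functions of total width $\lambda/N$. Let $\varpi$ be its Fourier series truncated at degree $N\lambda^{-2}$. The truncation error is less than $\ep^{11}/N$.

Fix a unit and a cell. Suppose that $v_{j-1}$ has the value $v\ge0$ at the center of the cell; if $v<0$, change all signs. Put $t=\tau_{j-1}-v$ and $\Delta=\min(2\tau_{j-1},t/\lambda)$. Let $\rho$ be the Fej\'er mean of degree $M'$ of the indicator function of an arc of length $t/\Delta$, and put $g=t-\Delta\rho$, or $g=0$ if $t=0$. Then $g$ has mean zero. Let $h_j$ be the sum over the cells of
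\begin{equation}\label{increment}
\varpi(y-y_{\rm cell})\;g\big(\Lambda y+\phi+u\pi z_j''/P\big).
\end{equation}
Here $\phi\in\T$ is chosen uniformly and independently for each unit and cell, and $\pi\in\F_P$ will be chosen for each unit.

For all such choices, $|v_{j-1}+h_j|\le\tau_{j-1}+O(\ep^{11})$. The function $\rho$ differs from the indicator function by $O(\lambda^2)$ in $L^1$. If $\Delta=t/\lambda$, the mean of $\sqrt{\tau_{j-1}-|v+g|}$ is therefore $O(\lambda\sqrt\Delta)=O(\sqrt{\lambda t})$. If $\Delta=2\tau_{j-1}$, then $t\ge\lambda$ and the mean is $O(\lambda)$, which is again $O(\sqrt{\lambda t})$. The margins of the cell add $O(\lambda\sqrt\Delta)$. So the integral in \eqref{unit} falls to $O(\sqrt\lambda\,\varphi_j(s)+\ep^5)$. Also
\begin{equation}\label{depth}
\sum_{\rm cells}\Delta^2=O(\lambda^{-2}N\varphi_j(s)).
\end{equation}

The harmonics of $h_j$ are $m=m'\Lambda+m_0$ with $0<|m'|\le M'$ and $|m_0|\le N\lambda^{-2}$. Thus $m$ determines $m'$, and $\Lambda/2\le|m|\le M$. The coefficient of such a harmonic in \eqref{increment} has modulus at most $\Delta/N$. After the substitution in \eqref{newwave}, its dependence on $z_j$ is the character
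\begin{equation}\label{slope}
mu\,\big(1,\ \theta+(m'/m)\pi\big).
\end{equation}
We call $m'/m$ the \emph{ratio} of the harmonic.

\step{The marked slopes.} Apply Lemma~\ref{kakeya} with $2^n$ about $2^{4K}M^3\ep^{-20}$. This fixes $P$, divides almost all slopes $\theta$ into $O(M)$ classes, and gives a function $\pi_0(\theta,\iota)$. Mark the slopes in no class, including $\infty$. By greedy coloring, divide the values $u\ne0$ into $O(M'^2)$ classes such that $m'u\ne m''\tilde u$ whenever $u,\tilde u$ are in one class and $m'\ne m''$ are nonzero integers of modulus at most $M'$. Divide $\T$ into $M$ equal arcs.

For each system, arc, class of $\theta$, and class of $u$, form a \emph{pool} of \emph{shifts}. These are independent uniform elements $c\in\F_P$, arranged in bundles of size $\lceil\log P\rceil$. A unit will use $\pi=\pi_0(\theta,\iota)+c$, with $c$ from its pool. At each port, allot disjoint sets of bundles from each pool to the sources, so that a source receives
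\[
J\ge\lambda^{-40}\kappa^2\bar\varphi_j\,2^n/M^3
\]
shifts. There are at most $2^{4K}$ sources of a system at a port. So it suffices that a pool contain $\lambda^{-40}2^nM^{-3}\sup E_j+O(2^{4K}\log P)$ shifts, the supremum being over its arc.

For a shift $c$ and a ratio, the possible slopes in \eqref{slope} form a fixed set translated by $(m'/m)c$. Its density is at most $3M'2^{-n}$, by Lemma~\ref{kakeya}. Say that $c$ \emph{covers} these slopes, and mark them. There are $M$ arcs, $O(M)$ classes of $\theta$, and $O(M)$ ratios. The densities, summed over all shifts and ratios, therefore total at most
\[
\beta=\lambda^{-O(1)}\delta_j .
\]
Hence $Z$ has density at most $\delta^{c_0}$.

Call a slope \emph{shared} if two different shifts cover it. Call $c$ \emph{good} for $(\theta,\iota)$ if none of the slopes \eqref{slope} is covered by $c$ with two different ratios, and if the slope is shared for at most $\beta M/\lambda$ values of $m$. We claim that the shifts can be fixed so that each slope is covered by $O(\log P)$ shifts, and so that at least half of each bundle is good for every $(\theta,\iota)$ in its class.

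The first assertion is Chernoff's bound. For the second, order all the shifts. Each slope \eqref{slope} is uniformly distributed as $c$ varies, and so is its position relative to the set that $c$ covers with another ratio. Given the earlier shifts, the probability that $c$ covers one of its own slopes twice is thus $O(M^2M'2^{-n})$. By Markov's inequality, the probability that earlier shifts cover its slope for more than $\beta M/2\lambda$ values of $m$ is $O(\lambda)$. The same holds for later shifts, with the order reversed. So a bundle fails for a given $(\theta,\iota)$ with probability less than $P^{-4}$. There are fewer than $P^3$ cases, and the claim follows.

Now let each unit independently choose $\iota$ uniformly, and then $c$ uniformly among the good shifts allotted to its source.

\step{The size of the contributions.} Fix a source, a harmonic $m$, a shift $c$, and a character of $V$. Consider the contribution of $h_j$ from the units that chose $c$, when $h_j$ is multiplied by the functions $I$ of Lemma~\ref{signs} on $U_j,\dots,U_R$. The character determines $u$ and the components of the address after the $j$th. The contribution is a sum over units and cells, with independent phases $e(m'\phi)$. Each term has modulus at most $\kappa|m|^{-1/2}\Delta/(NA')$, where $A'=\prod_{i<j}P_i^2A_i$.

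For each $\theta$ there are at most $2A'^2$ possible units, equally distributed over $s$. A unit chooses a given pair $(\iota,c)$ with probability at most $2/J$ divided by the number of values of $\iota$. By Lemma~\ref{kakeya} and \eqref{depth}, the expected sum of the squares of the terms is
\[
O\Big(\frac{2^nM'^2}{MJ}\cdot\frac{\kappa^2\lambda^{-2}\bar\varphi_j}{\Lambda N}\Big)\le\lambda^{7}.
\]
A single unit adds at most $\lambda^8$ to this sum. By the inequalities of Chernoff and Hoeffding, with probability at least $3/4$ all these contributions of the source have modulus at most $\lambda^2$.

\step{Separating the shifts.} Choose $h$ with $2^h=O(\log P)$ at least the number of shifts covering any slope. Lemma~\ref{signs}, with $h$ and $\mu$, gives $U_j$, functions $I$ and $I_T$, and signs $\beta_1,\dots,\beta_h$. Put $U=U_1\times\dots\times U_{j-1}$. For each shared slope and each orbit in $\wh U$, independently choose a uniformly random injection $c\mapsto r$ from the shifts covering that slope into $\{\pm1\}^h$. These choices are common to all sources and are made before the units choose.

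For $\emptyset\ne T\subseteq\{1,\dots,h\}$, form $G_T$ from $h_j$ by keeping only the terms with shared slope, and multiplying the part with a given shift, slope, and orbit by $\prod_{i\in T}r_i$. This function is real. Put
\[
v_j=(v_{j-1}+h_j)\,I(s_j)+\sum_{T\ne\emptyset}G_T\,I_T(s_j).
\]
At a shared slope, the contribution of the shift $c$ is now multiplied by $\prod_i(1+r_i\beta_i)$. So at most one shift survives on each orbit, and its contribution has modulus at most $2^h\lambda^2\le1$.

We must bound $G_T$. Let $Q_{\mathfrak o}$ be the function on $U$ whose transform is the indicator function of the orbit $\mathfrak o$, and put $Q(s)=\sum_{\mathfrak o}Q_{\mathfrak o}(s)^2$. In one plane $\F_p^2$, direct calculation gives $Q\le p^{-2}+p^{-1}1_{\{0\}}$. Hence $\sum_{s'}Q(s-s')\varphi_j(s')\le2\eta_j$. For given $(c,\theta,\iota,m',T)$ with $c$ good, consider the kernel
\[
\mathcal K(y,s)=\sum_{m_0\ \text{with shared slope}}\ \sum_{\mathfrak o}\Big(\prod_{i\in T}r_i\Big)\wh\varpi(m_0)\,e(m_0y)\,Q_{\mathfrak o}(s).
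\]
Distinct $m_0$ give distinct ratios, and so distinct slopes because $c$ is good. The signs are therefore independent. By Hoeffding's inequality we can fix the injections so that $|\mathcal K(y,s)|^2\le\lambda^{-O(1)}\beta Q(s)/N$ for all these kernels.

The value of $G_T$ at a point is a sum over $m'$, $s'$, and cells of terms of modulus at most $\Delta|\mathcal K(y-y_{\rm cell},s-s')|$. For fixed $m'$ these terms have independent phases. By \eqref{depth} and Hoeffding's inequality, with probability at least $3/4$,
\[
\|G_T\|_\infty\le\lambda^{-O(1)}\sqrt{\eta_j\delta_j}\qquad\text{for all }T.
\]
For each source and port, fix an outcome in which both events of probability $3/4$ occur. The same outcome can be used between consecutive breakpoints within an arc.

Since $\eta_j\delta_j/\mu_j\le2\delta_j^{1/2}$ and $a$ is small, Lemma~\ref{signs} shows that $|\sum_TG_TI_T|$ is at most $1/2$ everywhere, and at most $\ep^{11}$ where $I\ne0$. Thus $|v_j|\le\tau_j$. We may take $\varphi_{j+1}=O(\sqrt\lambda\,\varphi_j)+\ep^4$ where $I\ne0$, and $\varphi_{j+1}=2$ on the rest of $U_j$, which has density $O(h\mu)$. Then $\bar\varphi_{j+1}\le\eta_{j+1}$, and the step is complete.

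\step{Conclusion.} Statement (1) follows from \eqref{unit} and the values of $|V|$ and $A$. The term $v_0$ in \eqref{newwave} gives (2), because for each $m$ every character in the block is $m\mathbf a$ for exactly one address.

The terms added in step $j$ have a marked slope in plane $j$ and unmarked slopes in all later planes. So a character in $Z\times\wh V_2$ determines the step. Its orbit determines the surviving shift, and hence the system, arc, and classes. The slope then determines the ratio, because only good shifts were used. The first coordinate in \eqref{slope} determines $m$, by the choice of the classes of $u$. Multiplication by $m$ is injective on the arc and on $\cX$, so the port of the track is determined. At that port the shift belongs to at most one source. This proves (3).
\end{proof}

Two lemmas were used in this proof. The first adapts \cite[Section~5]{GR}.

\begin{lemma}\label{kakeya}
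Let $M\ge M'\ge1$ and $n\ge3$. There is $Q=n^{O(n)}$ with $Q\ge2^n$ such that the following holds for each prime $P\ge100Q^2M^3$. All but at most $Q$ elements $\theta\in\F_P$ can be divided into $O(M)$ classes, and there is a function $\pi_0(\theta,\iota)\in\F_P$, with $\iota$ in a set of some size $Y$, with this property. For each class, each $|m|\le M$, and each $0<|m'|\le M'$, the expression $m\theta+m'\pi_0(\theta,\iota)$ takes at most $3M'2^{-n}P$ values, and takes each for $O(2^nM'^2Y/M)$ pairs $(\theta,\iota)$.
\end{lemma}
\begin{proof}
Let $Q$ be the product of the first $n$ primes exceeding $n$, and put $B=\lfloor P/Q\rfloor$ and $Y=\lfloor B/10M'\rfloor$. Write $\theta=Bt+r$ with $0\le t<Q$ and $0\le r<B$. Form a class by restricting $r$ to an interval of length at most $B/10M$. Put $\pi_0=B(t^2\bmod Q)+\iota$ for $0\le\iota<Y$.

Apart from a constant depending on the class, $m\theta+m'\pi_0$ is within $B/3$ of $Bx$ modulo $P$, where $x=(mt+m't^2)\bmod Q$. These intervals are disjoint for distinct $x$. Modulo a prime $p$ not dividing $m'$, the map $t\mapsto x$ has $(p+1)/2$ values and is at most two-to-one. The primes dividing $m'$ have product at most $M'$. So $x$ takes at most $3M'2^{-n}Q$ values, each for at most $2^nM'$ values of $t$. Finally, $\theta$ and the value of the expression determine $\iota$.
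\end{proof}

\begin{lemma}\label{signs}
Let $h\mu$ be small, and let $p_0$ exceed a large fixed power of $1/\mu$. There are a product $U$ of $2h$ planes with primes in $[p_0,3p_0]$, a function $I:U\to\{0,\pm1\}$, a number $A_U$, and functions $\beta_1,\dots,\beta_h:\wh U\to\{\pm1\}$ constant on orbits, such that:
\begin{enumerate}
\item $I$ vanishes on a proportion $O(h\mu)$ of $U$, and $|U|/A_U^2=1+O(h\mu)$.
\item $\wh I$ takes the values $0,\pm A_U$, and vanishes on a proportion $O(h/p_0)$ of $\wh U$.
\item For $T\ne\emptyset$, the function $I_T$ with transform $\wh I\prod_{i\in T}\beta_i$ is $O(\sqrt{\log|U|/\mu})$ everywhere, and $O(\sqrt{\log|U|/p_0})$ where $I\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $h$ factors $\F_p^2\times\F_{p'}^2$ with $1+\mu\le p'/p\le1+2\mu$. In each, give the $p+1$ directions $\theta$ of the first plane distinct lines $\ell(\theta)$ of the second. Give each $\theta$ also one of the unused lines, $\ell'(\theta)$, using each such line $O(1/\mu)$ times. Let $I$ be the product over the factors of $\sum_\theta L_\theta\otimes N_{\ell(\theta)}$. Then (1) and (2) hold with $A_U=\prod p^{3/2}p'^{1/2}$.

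In factor $i$, define $\beta_i$ as $\wh N_{\ell'(\theta)}/\wh N_{\ell(\theta)}$, or $1$ if either transform vanishes, times a random sign. There is an independent sign for each $\theta$ and each direction of the earlier factors. Put $\beta_i=1$ where this does not define it.

The projection of $N_\ell$ on a single direction is bounded by $1/p'$. Let $i$ be the largest element of $T$, and condition on the earlier signs. Then $I_T$ is a sum with independent signs. In each term, factor $i$ is $L_\theta\otimes(N_{\ell'(\theta)}+O(1/p'))$ and the later factors are bounded by $1$. Each earlier factor is bounded by $1/p'$ and has at most $p'^2$ directions. So the sum of the squares of the terms is $O(1/\mu)$ at every point. It is $O(1/p_0)$ where $I\ne0$, since all $N_{\ell'(\theta)}$ vanish there. Hoeffding's inequality gives (3).
\end{proof}

\section{Solvers of Nearly Linear Cost}\label{sec:compose}

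\begin{proposition}\label{compose}
There is an absolute constant $c_1>0$ with the following property. Let $\cA$ be a solver with accuracy $\delta\ge\ep$, cost $C_\cA$, and $N_\cA$ pieces. Let $\cB$ be a solver with accuracy $\delta_\cB$, cost $C_\cB$, degree exponent $d_\cB$, $N_\cB$ pieces, and leak at most $\ep$. Let $K\ge k+C_\cA+d_\cB$, and let $b\ge K^2$ be an integer with $bN_\cB\le\delta^{-c_1}$. Then there is a solver with
\[
\text{accuracy }3\delta_\cB/b+O(K\ep),\qquad\text{cost }C_\cB+K(\log K)^{O(1)},
\]
and degree exponent $\max(d_\cB,O(C_\cA+k\log k))$. It has $bN_\cA$ pieces, and its leak exceeds that of $\cA$ by at most $2^{-K}$.
\end{proposition}
\begin{proof}
Take $V_1$ and $Z$ from Proposition~\ref{confine}, with $\delta^{1/2}$ in place of $\delta$, a constant multiple of $K$ in place of $K$, $d=O(C_\cA)$, and constants $E=\delta^{1/2}$ and $E'=O(C_\cA)$. If $c_1$ is small, $Z$ has density less than $b^{-2}$.

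\step{The pieces.} Choose $O(K)$ automorphic images of $Z$ whose intersection has density at most $2^{-2K}$. Apart from fewer than $b$ of them, the other directions can be divided into $b$ blocks of equal size $b_0$, each avoiding one of the images. To do so, sort the directions in the first image according to an image that they avoid, and pad each class to a block with directions that avoid all the images. What remains avoids the first image.

Take $V=V_1\times V_2$ for this $b_0$. The new group is $W_\cA\times V\times W_\cB$. Its pieces are the products of a piece of $\cA$ and a block. Fix such a piece, and a load. After an automorphism, the block avoids $Z$. Divide the remaining directions outside $Z$ into further blocks, leaving fewer than $b_0$ unused. Run $\cA$ with the given load for the given block, and with zero load for the others. Apply Lemma~\ref{fill} to each result. This gives one system for each block, with every site full, slack at most $E$, and mass at most $E'$.

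\step{Completion.} Take one copy of each of these systems for each piece $\Pi$ of $\cB$, and apply Proposition~\ref{confine} to all the copies. Write $W_\cB=W_1\times W_2$. Replace each track of a copy for $\Pi$ by one track for each direction $\theta$ in $\Pi$. To do this, multiply the waveform by $L_\theta$ on $W_1$ and by $1_{\{0\}}$ on $W_2$, and divide the weight by $\max|\wh L_\theta|$. Since the leak of $\cB$ is at most $\ep$, the slack at each port is $O(K\ep)$. The sites belonging to the blocks are admissible, and add $O(\ep)$ to the deficit.

Let $\cY\subseteq\wh V$ be the set of characters belonging to no block. Its density is at most $3/b$. Divide it into unions of orbits $\cY_\Pi$, so that $\cY_\Pi$ contains the orbits assigned to copies for $\Pi$. By Proposition~\ref{confine}(3), the contributions so far on $\cY_\Pi$ have the form $\pm j\,\overline{\chi_W(w)}$ with $w\in W_\cA$, and they occur exactly at the characters of $W_\cB$ in $\Pi\times\wh W_2$. Append $w$ to the label. The numbers $j$ and their colors then form a load on the ports $\T\times(\cX\times\cY_\Pi)$, with default colors where $j=0$.

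Run $\cB$ with this load and the piece $\Pi$. Consider a resulting track, with character $(\chi_0,\chi)$, appended label $w$ (zero by default), weight $\kappa$, and waveform $F$. Writing $\chi(v)=e(\chi\cdot v)$, replace it by the track with character $\chi_0$, weight $\kappa/|V|$, and waveform $F(y+\chi\cdot v,\cdot)$, supported at the point $w$ of $W_\cA$. Its harmonic $m$ lies at the character $m\chi\in\cY_\Pi$, and its contributions are the old ones times $\overline{\chi_W(w)}$. Two contributions at one site have the same $w$, so the whole system is admissible. The sites on $\cY$ add at most $3\delta_\cB/b$ to the deficit, and the new tracks add at most $3\delta_\cB/b$ to the slack.

The weights have been divided only by numbers known in advance. Calling $\cA$ and $\cB$ with suitable values of $\gamma$ therefore gives any prescribed normalization. Apart from the use of $\cB$, each operation multiplies the group order, the rates, the number of breakpoints, and the reciprocal weights by at most $\exp(K(\log K)^{O(1)})$. The mass is at most $O(C_\cA)+3C_\cB/b$. This gives the stated cost.
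\end{proof}

From now on $L$ is a fixed integer, $u$ is an integer tending to infinity, and implied constants may depend on $L$.

\begin{theorem}\label{solvers}
For $1\le l\le L$ and $u^l\le K\le u^{O(1)}$ there is a solver with accuracy $2^{-u^l}$, leak at most $2^{-K}$, at most $u^{O(1)}\exp(O(u^{l-1}/\log u))$ pieces, and cost $u^{4+o(1)}(K+u^{l+1})$.
\end{theorem}
\begin{proof}
For $l=1$ this is Corollary~\ref{basesolver}. For $l\ge2$, put $k=2u^l$ and $b=\lfloor2^{u^{l-1}/\log u}\rfloor$. Start with the solver on the trivial group that produces no tracks, which has accuracy $1$. Apply Proposition~\ref{compose} repeatedly. Each time, $\cB$ is the previous result and $\cA$ is a new solver of level $l-1$ with leak at most $2^{-3u^l}$. Thus $\delta=2^{-u^{l-1}}$ and $bN_\cB=\delta^{-o(1)}$. The cost of $\cA$ and all degree exponents are $u^{l+4+o(1)}$, so each application adds $u^{l+4+o(1)}$ to the cost, and the leak stays below $\ep$. After $O(u\log u)$ applications the accuracy is $2^{-u^l}$. In the last application, take $\cA$ with leak at most $2^{-K-1}$, and use a parameter at least $K+1$ in Proposition~\ref{compose}. This adds $u^{4+o(1)}K$ to the cost.
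\end{proof}

\section{Littlewood Polynomials with Small Maximum Modulus}\label{sec:ring}
In this section $\cX=\{0\}$ and all labels are $0$. The \emph{total mass} of a system is the integral of its mass over $\T$, and its \emph{energy} is the mean of $\sum|c|^2$ over all sites. By Parseval's identity the energy is $\sum\kappa^2|I|\sum_w\int F^2\,dy$. So the total mass exceeds the energy by at most twice the integrated slack. Conversely, by the Cauchy--Schwarz inequality, the square of the integrated slack is at most the total mass times this excess.

Call a system \emph{$\ep$-tight} if its total mass is at most $1+\ep$ and its energy is at least $1-\ep$. Call it \emph{uniform} if it is admissible, all rates are $1$, all weights are equal, all cosets are $W$, and no site receives two contributions. It has \emph{complexity} $C$ if $|W|$, the number of tracks, the degrees, the rates, and all $\kappa^{\pm1}$ are at most $2^C$.

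Write $\wh W=\langle\psi\rangle\oplus\langle\psi'\rangle$. For a product of groups of coprime orders, we use the sums of their generators. Two sites are \emph{$K$-close} if they have the same $\sigma$ and their characters differ by $t\psi+t'\psi'$ with $|t|,|t'|\le2^K$.

An \emph{$(\ep,\eta,K)$-stage} is a uniform $\ep$-tight system of degree less than $2^{K-2}$, with a symmetric set $\cS\subseteq\wh W$ such that:
\begin{itemize}
\item the projection of each waveform on $\cS$ is bounded by $1$;
\item the complement of $\cS$ has density at most $\eta$;
\item contributions at $K$-close sites with characters in $\cS$ have equal frequency.
\end{itemize}
A \emph{$K$-seed} is a uniform system with an odd real function $\omega(\sigma,\chi)\equiv\sigma\pmod1$, defined for all $\sigma$ and for $\chi$ in a symmetric set of density at least $1-2^{-K}$. We require that $\omega$ take equal values at $K$-close sites, and that every contribution lie in its domain and have frequency $\omega$.

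\begin{proposition}\label{ring}
There is an absolute constant $a>0$ with the following property. Let $D$ be even and large. Suppose that we have $D+1$ $(\ep,\eta,K)$-stages, with groups of pairwise coprime orders and complexity $C\ge k+D$, and that $\delta=D\ep+2^D\eta^{aD}$ is small.
\begin{enumerate}
\item For every $n\ge2^{O(DC)}$ there is a polynomial $x$ with $n$ coefficients in $[-1,1]$ such that $\|x\|_\infty^2\le(1+O(\delta))n$ and $\|x\|_2^2\ge(1-O(\delta))n$.
\item For every $K'$ there is an $O(\delta)$-tight $K'$-seed of complexity $O(D(C+K'))$. Its degree, its number of tracks, its mass at each port, $\sup|\omega|$, and the number of discontinuities of $\omega$ in $\sigma$ are all $2^{O(C)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Index the stages by $i\in\Z/D\Z$ and by $*$.

\step{Chirps.} Consider one stage $i$, with weight $\kappa$, intervals $[\omega_s,\omega_s+\lambda_s]$, and waveforms $F_s$. Discard the tracks with $\lambda_s<\ep2^{-4C}$, losing mass at most $\ep$. Let $T\ge2^{O(C)}$ be an integer, and put $T_0=T/\sum\lambda_s$. Divide $[0,T]$ into intervals of lengths $T_0\lambda_s$. On the $s$th interval, with $t$ measured from its left end, put
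\[
f(t,w)=g_\ep\Big(\frac t{T_0\lambda_s}\Big)F_s\Big(\omega_st+\frac{t^2}{2T_0},\,w\Big),
\]
and put $f=0$ outside $[0,T]$. By \eqref{fresnel}, the harmonic $m$ of this term has a Fourier transform on $\R\times W$ whose main term at $(\xi,\chi)$ is a unimodular chirp times
\[
A\cdot\kappa|m|^{-1/2}\wh F_s(m,\chi)\;g_\ep\Big(\frac{\xi-m\omega_s}{m\lambda_s}\Big),\qquad A^2=T_0/\kappa^2=(1+O(\ep))T|W|.
\]
Let $f^\flat$ be the function whose transform is the sum of these main terms. Applying \eqref{fresnel} in both directions gives
\begin{equation}\label{errors}
\begin{split}
A^{-1}\sum_{l\in\Z}\max_\chi\big|(\wh f-\wh{f^\flat})(\sigma+l,\chi)\big|&\le2^{O(C)}/T,\\
\sum_{l\in\Z}|(f-f^\flat)(t+lT,w)|&\le2^{O(C)}/T.
\end{split}
\end{equation}
The same bounds hold for the projections $v$ and $v^\flat$ of $f$ and $f^\flat$ on $\cS$. Both $f$ and $v$ are bounded by $1$.

\step{The cycle.} Let $R_j$ be the order of $\psi_{j-1}+\psi'_{j-2}$. Identify $\prod_j\Z/R_j\Z$ with $\prod_iW_i$ so that this character becomes $e(n_j/R_j)$. A point $\mathbf n\in\Z^D$ then determines elements $w_i\in W_i$. Evaluate $f_i$ and $v_i$ at $(n_i/R_i,w_i)$, and put
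\begin{equation}\label{cycle}
x(\mathbf n)=\sum_{S\subseteq\Z/D\Z}\mu(|S|)\prod_{i\in S}(f_i-v_i)\prod_{i\notin S}v_i,
\end{equation}
with $\mu$ from Lemma~\ref{poly} below. That lemma gives $|x|\le1$.

For $\theta\in\T^D$ write $R_j\theta_j=b_j+\sigma_j$, with $b_j\in\Z$ and $0\le\sigma_j<1$. For $\mathbf l\in\Z^D$ put
\[
\chi_i=(b_{i+1}-l_{i+1})\psi_i+(b_{i+2}-l_{i+2})\psi_i',\qquad S(\mathbf l)=\{i:\chi_i\notin\cS_i\}.
\]
Expanding in characters of the $W_i$ and using Poisson summation, we obtain
\begin{equation}\label{paths}
\wh x(\theta)=\sum_{\mathbf l\in\Z^D}\mu(|S(\mathbf l)|)\prod_i\wh f_i(\sigma_i+l_i,\chi_i).
\end{equation}
Call $\mathbf l$ \emph{live} if $|S(\mathbf l)|<D/4$ and each stage $i$ has a contribution of frequency $\sigma_i+l_i$ at the site $(\sigma_i,\chi_i)$.

We claim that at most one $\mathbf l$ is live. Suppose that $\mathbf l$ and $\mathbf l'$ are. Then two consecutive indices $i,i+1$ lie outside $S(\mathbf l)\cup S(\mathbf l')$. At each of them the two sites are $K$-close, because $|l_j-l'_j|\le2^K$ for all $j$. Hence $l_i=l_i'$ and $l_{i+1}=l'_{i+1}$. The two values of $\chi_{i-1}$ are then equal, and a site has only one frequency, so $l_{i-1}=l'_{i-1}$. Continuing round the cycle gives $\mathbf l=\mathbf l'$.

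Define $x^\flat$ by \eqref{cycle} with $f^\flat_i$ and $v_i^\flat$. Only a live $\mathbf l$ contributes to its transform, so $|\wh{x^\flat}|\le\prod A_i$. For the same reason, the mean square of $\wh{x^\flat}/\prod A_i$ is
\begin{equation}\label{energy}
\sum_S\mu(|S|)^2\prod_{i\in S}e_i'\prod_{i\notin S}e_i\ \ge\ (1-O(\ep))^D-2^D\eta^{aD}=1-O(\delta),
\end{equation}
where $e_i$ and $e_i'\le\eta$ are the energies of the windowed stage $i$ on and off $\cS_i$.

\step{Proof of (1).} To compare $\wh x$ with $\wh{x^\flat}$, change one factor at a time in each term of \eqref{cycle}. In the resulting sum over $\mathbf l$, take the maximum over $\chi$ in the changed factor $i$ and in the factor $i+1$. By \eqref{errors}, their normalized sums over $l_i$ and $l_{i+1}$ are at most $2^{O(C)}/T_i$ and $2^{O(C)}$. Summing first over $l_{i+2},l_{i+3},\dots$ in turn, each other factor gives at most $2$. So $|\wh x-\wh{x^\flat}|\le\ep\prod A_i$ once every $T_i\ge2^{O(C)}$.

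The function $x$ is supported on a box of $n_0=\prod T_iR_i$ points, and $\prod A_i^2=(1+O(\delta))n_0$. Reading $\mathbf n$ as the digits of an integer in mixed radix turns $x$ into a polynomial in one variable, whose values on the circle are values of $\wh x$. Choose $T_1$ so that $(1-\ep)n\le n_0\le n$, and pad with zeros.

\step{Proof of (2).} Add $\psi_*$ to the character that defines $R_1$, and $\psi'_*$ to the one that defines $R_2$. Then $\mathbf n$ also determines $w_*\in W_*$. Let the $T_i$ be distinct new primes of size $2^{O(C+K')}$. By \eqref{errors}, the $T_i$-periodizations of $(1-\ep)f_i^\flat$ and $(1-\ep)v_i^\flat$ are bounded by $1$. Use them in \eqref{cycle} to define $x$ on $G=\prod_j\Z/T_jR_j\Z$. The moduli with odd $j$ are pairwise coprime, as are those with even $j$. Let $\psi$ and $\psi'$ be the sums of the characters $e(n_j/T_jR_j)$ over odd and over even $j$.

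Replace each waveform $F$ of the stage $*$ by $F(y,w_*)x(\mathbf n)$, and divide the weight by $\prod A_i$. Formula \eqref{paths} holds on $G$ with $(1-\ep)f_i^\flat$ in place of $f_i$, and with the extra factor $\wh F(m,\chi_*)$, where $\chi_*=(b_1-l_1)\psi_*+(b_2-l_2)\psi'_*$. At most one $\mathbf l$ is live, so the new system is uniform. For fixed $\mathbf l$ the characters $\chi_i$ and $\chi_*$ are independent and uniformly distributed. So \eqref{energy}, with Riemann sums in place of integrals, shows that the system is $O(\delta)$-tight.

Let $\omega(\sigma,\theta)$ be the frequency of the contribution of the stage $*$ at $(\sigma,\chi_*)$, if there is a live $\mathbf l$ and such a contribution. Otherwise let it be the representative of $\sigma$ in $(-1/2,1/2)$. As its domain take those $\theta$ for which some product in \eqref{paths} with live $\mathbf l$ is nonzero, and those for which no $\sigma_i$ is within $2^{K'+1}/T_i$ of an endpoint of an interval $m[\omega_s,\omega_s+\lambda_s]$ modulo $1$. This set has density at least $1-2^{-K'}$.

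Passing to a $K'$-close site moves each $R_j\theta_j$ by at most $2^{K'}/T_j$. For $\theta$ of the second kind, no endpoint is crossed. For $\theta$ of the first kind, the live frequencies stay in their intervals, because $g_\ep$ vanishes near $0$ and $1$. In both cases the live characters, if any, are unchanged, and so is $\omega$.
\end{proof}

To begin the induction we use two results of \cite{OpenAI}.
\begin{itemize}
\item \cite[Proposition~4.1]{OpenAI}. For $0<\delta<1/20$ there are a real trigonometric polynomial $F$ on some $\T^d$ and a vector $v\in\R^d$ with these properties. We have $\|F\|_\infty\le1$ and $\|F\|_2\ge1-3\delta$. The Fourier support lies in a set $\{\pm a_1,\dots,\pm a_r\}$ with $r\ge2$ and the $a_i$ nonzero and pairwise nonparallel. The numbers $w_i=|a_i\cdot v|$ are positive, $2\sum w_i<1$, and $|\wh F(a_i)|^2\le w_i(1+\delta)^3/(1-\delta)$.
\item \cite[Lemma~3.1]{OpenAI}. For any such $a_i$ and $w_i$ there are $\theta_1,\dots,\theta_H\in\T^d$ such that the $2rH$ closed arcs with centers $\pm a_i\cdot\theta_h$ and lengths $w_i/H$ are disjoint.
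\end{itemize}

\begin{proposition}\label{stages}
Let $D=2\lceil u\log u\rceil$. For $1\le l\le L$ there are $(\ep,\eta,K)$-stages of complexity $C_l=u^{l+6+o(1)}$ with $D\ep+2^D\eta^{aD}\le2^{-u^l/2}$. The parameters can be kept the same while any $u^{O(1)}$ given primes are avoided.
\end{proposition}
\begin{proof}
Let $l=1$. Apply the two quoted results with a small absolute constant $\delta$. Perturb the $\theta_h$ so that they have a common denominator $Q>2$. For a large constant $B$, choose $n_h\in\Z^d$ with $n_h\equiv Q\theta_h\pmod Q$ and $\|n_h-Bv\|_\infty\le Q$. On the trivial group take $H$ tracks of rate $1$, with waveforms $F(n_hy)$, with $\kappa^2=B(1-\delta)/(1+\delta)^4$, and with the interval of length $1/(BH)$ centered at $1/Q$. The harmonic $\pm a_i\cdot n_h$ occupies an arc centered at $\pm a_i\cdot\theta_h$ whose length tends to $w_i/H$ as $B\to\infty$. So for large $B$ this system is uniform and $O(\delta)$-tight.

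Apply Lemma~\ref{fill}, and then Proposition~\ref{base} with $k=K=2u$, with the same system for every direction and with $E$ its slack. We have $\int E=O(\sqrt\delta)$. On $\cS$ the frequency of a contribution depends only on $\sigma$. Lemma~\ref{pack} below now gives a stage of complexity $u^{5+o(1)}$, with $\ep=O(2^{-2u})$ and $\eta=O(\sqrt\delta)$. For small $\delta$ we have $2^D\eta^{aD}\le2^{-D}$.

Let $l\ge2$, and put $k=2u^l$. Take a solver $\cB$ of level $l$ from Theorem~\ref{solvers}, with leak at most $2^{-k}$ and cost $C_\cB=u^{l+5+o(1)}$. Let $K'$ be a large constant times $C_{l-1}+C_\cB$. Take a $K'$-seed from Proposition~\ref{ring}(2), applied to stages of level $l-1$. Apply Lemma~\ref{fill} on the domain of $\omega$, using the frequency $\omega$, and a rate of modulus $\lceil|\omega|\rceil$, at empty sites. The result has integrated slack at most $\delta=2^{-u^{l-1}/5}$.

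Its slack and mass can serve as $E$ and $E'$ in Proposition~\ref{confine}, with $d=O(C_{l-1})$ and $K=O(DK')$. The solver $\cB$ has $\delta^{-o(1)}$ pieces. So we can carry out the completion in the proof of Proposition~\ref{compose}, with a single block consisting of all directions outside $Z$. Let $\cS$ be the set of characters belonging to this block. We obtain an admissible, normalized, $O(2^{-u^l})$-tight system. The complement of $\cS$ has density at most $\eta=2\delta^{c_0}$. The projections on $\cS$ are bounded by $1$, and each contribution on $\cS$ has the frequency given by $\omega$.

The product of rate and degree is at most $2^{O(C_{l-1}+C_\cB)}$ for every track. This bound does not involve the order of the seed's group, and so is below $2^{K'-2}$. Lemma~\ref{pack} gives a stage of complexity
\[
DK'(\log u)^{O(1)}=u^{1+o(1)}(C_{l-1}+u^{l+5})=u^{l+6+o(1)}.
\]
Finally, $2^D\eta^{aD}\le2^{-u^l}$ because $D\ge u\log u$.
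\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $L$ with $L/(L+8)>1-\eta$, and put $u=\lfloor(\log n)^{1/(L+8)}\rfloor$. Then $DC_L=u^{L+7+o(1)}=o(\log n)$. By Propositions~\ref{stages} and~\ref{ring}(1), there is a polynomial $x$ with coefficients $x_0,\dots,x_{n-1}\in[-1,1]$ such that
\[
\|x\|_\infty\le(1+O(\delta))\sqrt n,\qquad\sum_j(1-x_j^2)=O(\delta n),\qquad\delta=2^{-u^L/2}.
\]
Choose independent signs with means $x_j$, and let $f$ have these coefficients. Bernstein's inequality for sums of independent variables gives $\|f-x\|_\infty=O(\sqrt{\delta n\log n}+\log n)$ with positive probability. Then $\|f\|_\infty\le(1+2^{-u^L/5})\sqrt n$ for large $n$, and $2^{-u^L/5}\le\exp(-(\log n)^{1-\eta})$.
\end{proof}

It remains to prove the two lemmas used in this section.

\begin{lemma}\label{pack}
Suppose that an admissible normalized system on $W$ is $\ep$-tight and has complexity $C\ge k$. Then there is a uniform $O(\ep)$-tight system on a group $W\times W'$, of complexity $O(C\log C)$, whose degree is at most the largest product of rate and degree among the old tracks. A contribution at $(\sigma,\chi,\chi')$ has the frequency of an old contribution at $(\sigma,\chi)$. If the old projections on $\cS$ are bounded by $1$, then so are the new projections on $\cS\times\wh{W'}$.
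\end{lemma}
\begin{proof}
Replace the data $(q,I,\kappa,F(y,w))$ of each track by $(1,I/q,\kappa\sqrt q,F(qy,w))$. This changes no contribution and no color. The squared weights now differ by powers of $2$ with exponents $O(C)$. For $O(\log C)$ values of $i$, choose primes $p_i,p_i'$ of size $2^{O(C)}$ with $p_i'/p_i=2^{2^i}(1+O(\ep/C))$. For each $i$, multiply each waveform by the Legendre symbol on one of $\F_{p_i},\F_{p_i'}$ and by $1_{\{0\}}$ on the other, and divide its weight by the square root of the prime chosen. By binary expansion, the choices can be made so that all weights agree to within a factor $1+O(\ep)$. Lower them to a common value $\kappa$. Let $G$ be the enlarged group.

Subdivide so that any two intervals are equal or disjoint. Two contributions at one site have the same color, so they come from the same interval and harmonic. Fix an interval, and let $S$ be the sum of $|H|$ over its tracks. Take two planes with primes $P_1$ and $P_2$, common to all intervals, such that $P_1\ge S/\ep$ and $P_2\ge|G|P_1/\ep$. Divide the directions $\theta$ of the second plane into batches of size $|G|$, and match each batch bijectively with the translations $\tau(\theta)\in G$.

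Within a batch, the translates of a coset $H$ form $|H|$ partitions of $G$. Give each partition its own line $\ell$ in the first plane. A batch thus uses $S$ lines, so $\lfloor P_1/S\rfloor$ batches can use distinct lines. From each such set of batches form a track with weight $\kappa P_1^{-1/2}P_2^{-3/2}$ and waveform
\[
\sum_\theta\ \sum_{\text{tracks}}F(y,w-\tau(\theta))\otimes N_\ell\otimes L_\theta ,
\]
discarding any directions left over. The terms have disjoint supports, so this waveform is bounded by $1$. If the old projections on $\cS$ are bounded by $1$ and supported on the cosets $H$, the same argument bounds the new projection. That support condition is to be understood as part of the last assertion of the lemma. It holds in both our applications, where each projection is either zero or the term of the waveform arising from $v_0$.

A site determines $\theta$, so it receives at most one contribution. Up to a common unimodular factor, this is a sum of at most two old contributions with real multipliers in $[-1,1]$. It has modulus at most $1$ because their ratio is purely imaginary. The energy falls by $O(\ep)$. The interval carries $(1+O(\ep))P_2S/(|G|P_1)$ new tracks, each of mass $\kappa^2|G|P_1/P_2$. So the mass changes by a factor $1+O(\ep)$.
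\end{proof}

\begin{lemma}\label{poly}
There is an absolute constant $a>0$ such that, for all large $D$, there are numbers $\mu(0),\dots,\mu(D)\in[-1,1]$ with $\mu(s)=1$ for $s\le aD$, $\mu(s)=0$ for $s\ge D/4$, and
\[
\Big|\sum_{S\subseteq\{1,\dots,D\}}\mu(|S|)\prod_{i\in S}(f_i-v_i)\prod_{i\notin S}v_i\Big|\le1\qquad\text{for all }f_i,v_i\in[-1,1].
\]
\end{lemma}
\begin{proof}
Put $r=\lfloor aD\rfloor$. Let $T$ be the Chebyshev polynomial of degree $\lfloor D/8\rfloor$ for the interval $[2r,D]$. Then $|T|\le1$ on that interval, and $|T(i)|\ge\exp(\sqrt aD/10)$ for $0\le i\le r$. Put
\[
G(j)=\sum_{i=0}^r(-1)^i\,\frac{T(j)}{T(i)}\prod_{\substack{0\le l\le2r\\ l\ne i}}\frac{j-l}{i-l}.
\]
For integers $j$, we have $G(j)=(-1)^j$ if $0\le j\le r$ and $G(j)=0$ if $r<j\le2r$. If $2r<j\le D$, then $|G(j)|\le(r+1)(eD/r)^{2r}\exp(-\sqrt aD/10)$. For small $a$ this is at most $1$, and $\deg G<D/4$.

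Let $\mu(s)$ be $(-2)^{-s}$ times the $s$th forward difference of $G$ at $0$. These numbers have the stated values and lie in $[-1,1]$. The sum in the lemma is linear in each pair $(f_i,v_i)$, so it suffices to bound it when all $f_i,v_i\in\{\pm1\}$. If $f_i\ne v_i$ for exactly $j$ indices, the sum is $\pm\sum_s\binom js(-2)^s\mu(s)=\pm G(j)$.
\end{proof}

\end{document}
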